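# Minimum Cut in Constant Rounds in the Dynamic and Streaming MPC Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study cut problems on evolving graphs in the Massively Parallel Computation (MPC) model with local memory $n^\phi$, for any constant $0<\phi<1$. We show that an **exact minimum cut of a weighted graph** can be maintained under batches of $n^\phi/\mathrm{polylog}\,n$ insertions and deletions, in a worst-case constant number of rounds per batch and with near-linear total memory.

In the streaming version of the model, where the graph is too large to store, we reduce $k$-edge connectivity and $(1+\varepsilon)$-approximate minimum cut to spanning forest, losing only a constant factor in the number of rounds. In contrast, the 3-core has a simple semi-streaming algorithm but requires polynomially many rounds per update for sufficiently small $\phi$, unless every problem in P can be solved in quadratic space with polynomial advice. These results address two open questions of Czumaj, Mishra, and Mukherjee.

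## 1 Introduction

Large networks are stored on many machines and change continually. In the MPC model [KSV10] with strongly sublinear local memory, recomputing after every change is expensive: even deciding connectivity is conjectured to take $\Omega(\log n)$ rounds. This has motivated algorithms that absorb a whole batch of updates in a constant number of rounds. Such algorithms are known for connectivity, minimum spanning forest, and 2-edge-connected components [ILMP19, DDKPSS20, NO21].

Czumaj, Mishra, and Mukherjee [CMM24] added the streaming requirement that the total memory be close to the number of vertices. They asked whether their connectivity result extends to $k$-edge connectivity, $k$-vertex connectivity, and minimum cut. They also asked for a problem that has a semi-streaming algorithm but is, at least conditionally, hard in their model.

For minimum cut there is an obstacle even if the whole graph can be stored. The results above rest on a single spanning forest. Karger's near-linear algorithm [Kar00] uses a packing of many trees, each depending on all the previous ones, and an update can propagate through the entire sequence. We therefore ask:

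> *Can a minimum cut be maintained under large batches of updates with essentially the same rounds and memory as a spanning forest?*

### 1.1 Our contributions

The answer is yes. We write $\lambda(G)$ for the weight of a minimum cut of $G$, and $m$ for an upper bound on the number of edges at any time.

**Theorem 1.** *Let $0<\phi<1$ be a constant. On an MPC with local memory $O(n^\phi)$ and total memory $\tilde O(n+m)$, an **exact minimum cut** of a weighted graph can be maintained under batches of $n^\phi/\mathrm{polylog}\,n$ updates in $O(1)$ rounds per batch.*

In the streaming setting we give a black-box reduction. A *forest algorithm with parameters $(r,M,b)$* maintains a spanning forest and component labels of an unweighted graph. It handles batches of $b$ updates in $r$ rounds, with local memory $O(n^\phi)$ and total memory $M\ge n$.

**Theorem 2.** *Given a forest algorithm with parameters $(r,M,b)$, the following can be maintained for a weighted graph $G$ in $O(r)$ rounds per batch:*

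1. *the value $\min\{\lambda(G),k\}$, together with a minimum cut whenever $\lambda(G)<k$;*
2. *a cut of weight at most $(1+\varepsilon)\lambda(G)$, together with a $(1\pm\varepsilon)$-estimate of $\lambda(G)$, for $0<\varepsilon\le1$.*

*The total memory is $M\cdot\Lambda$ and the batch size is $\min\{b,n^\phi/\Lambda\}$. Here $\Lambda=\mathrm{poly}(k,\log n)$ in the first case and $\Lambda=\mathrm{poly}(1/\varepsilon,\log n)$ in the second.*

The forest algorithms of Section 6 give the following bounds.

**Corollary 3.** *For $k,1/\varepsilon\le\mathrm{polylog}\,n$, both problems of Theorem 2 can be maintained under batches of $n^\phi/\mathrm{polylog}\,n$ updates in*

- *$O(1)$ rounds with $\tilde O(n)$ total memory, for insertion-only updates;*
- *$O(1)$ rounds with $\tilde O(n^{1+\gamma})$ total memory, for arbitrary updates and any constant $\gamma>0$;*
- *$O(\log n/\log\log n)$ rounds with $\tilde O(n)$ total memory, for arbitrary updates.*

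The connectivity theorem of [CMM24] asserts a forest algorithm with parameters $(O(1),\tilde O(n),n^\phi/\mathrm{polylog}\,n)$. Combined with it, Theorem 2 gives constant rounds and $\tilde O(n)$ memory simultaneously, for arbitrary updates.

We keep this consequence separate because we could not verify one step of that proof. Section 6.3 of [CMM24] runs all phases of Borůvka's algorithm on one machine that holds the sketches of the components. A sketch reveals the endpoints of an edge, but the next phase needs the components containing those endpoints, and that table does not fit on the machine. This obstacle is also described in [DDKPSS20, Section 1.3]. None of our numbered results relies on that step.

Finally, we give a conditional separation. The *3-core* of a graph is its largest subgraph of minimum degree at least three.

**Theorem 4.** *The vertex set of the 3-core can be computed by a deterministic one-pass dynamic streaming algorithm with $O(n\log n)$ bits. However, unless $\mathrm P\subseteq\mathrm{DSPACE}(N^2)/\mathrm{poly}$, there is a constant $c>0$ such that no MPC algorithm with local memory $O(n^c)$ and polynomial total memory maintains it in $O(n^c)$ rounds per batch. This holds even if every batch is a single insertion.*

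### 1.2 The model in detail

The graph is simple, has vertex set $V=[n]$, and starts with no edges. Weights are positive integers bounded by $\mathrm{poly}(n)$. A batch consists of deletions followed by insertions, and each update names an edge and its weight. There are $\mathrm{poly}(n)$ batches, chosen by an oblivious adversary.

Each machine has $O(s)$ words of $O(\log n)$ bits, where $s=n^\phi$. In a round it runs a fixed program within this memory, uses at most $\mathrm{poly}(n)$ random bits, and sends and receives $O(s)$ words.

An answer is required after every batch, and a vertex set is reported as one bit per vertex. Round bounds are worst-case and include producing the answer. Hidden constants may depend on $\phi$. *With high probability* (w.h.p.) means with probability $1-n^{-C}$ for any desired constant $C$, which allows a union bound over the stream.

### 1.3 Related work

Dynamic MPC algorithms were introduced for single updates in [ILMP19] and for batches in [DDKPSS20]. Nowicki and Onak [NO21] maintain 2-edge-connected components in constant rounds. We know of no earlier constant-round algorithm in this model for general $k$-edge connectivity, or for exact or $(1+\varepsilon)$-approximate minimum cut.

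In the static setting, constant-round algorithms for minimum cut are known with local memory near-linear in $n$ [GN20, GNT20]. Exact parallel algorithms with near-linear work have polylogarithmic depth [GG18, AB21].

Sequential dynamic algorithms have long used tree packings [Tho07, dVC24]; see [EHL25, KK26] for recent progress. Their goal is small update time, which does not by itself give a constant number of rounds for a batch. Graph sketches were introduced by Ahn, Guha, and McGregor [AGM12].

## 2 Technical overview

### 2.1 Repairing an outdated packing

Sampling reduces the problem to multigraphs with small edge connectivity $\lambda$. Such a graph has a packing of spanning trees in which each edge lies in roughly a $2/\lambda$ fraction of the trees at most. A minimum cut then contains fewer than three edges of an average tree. It therefore *2-respects* some tree, meaning that it contains at most two of its edges [Kar00].

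We compute packings in the background, using global rebuilding [Ove83], so the available packing is polylogarithmically many batches old. The old graph may have been poorly connected. We therefore pack forests that may miss as many edges as can have been inserted since.

After removing the deleted edges, each forest has few enough components that one machine can pack trees on them. However, the old forests and the new connecting edges each contribute about two edges to a minimum cut. This gives only 4-respecting cuts, which we do not know how to search within our bounds.

Our main idea removes this factor of two. We collect all edges that were candidates for repairing *any* forest, delete them from *every* forest, and repair again. An edge is now charged twice only in the iteration in which it first becomes a candidate. In one of three iterations, this happens to at most a third of the cut. The average number of crossings is then about $2\cdot\frac43<3$.

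### 2.2 Searching the trees and processing streams

To find the best 2-respecting cut, we write its weight as a sum of weighted rectangles in the plane and minimize that sum with a search tree of constant depth.

In a stream, we replace the graph by a union of spanning forests of independent samples, all maintained in parallel. The repair procedure needs the old and current *graphs* to be close, but allows these subgraphs to change arbitrarily. This is why any forest algorithm can be used as a black box.

### 2.3 Organization

Section 3 collects tools. Section 4 maintains the packing and Section 5 searches its trees. Section 6 treats spanning forests and certificates. Section 7 proves Theorems 1 and 2, and Section 8 proves Theorem 4.

## 3 Preliminaries

Logarithms are to base two. For $\emptyset\ne S\subsetneq V$, the cut $\partial_XS$ is the set of edges of $X$ leaving $S$. A subgraph $H\subseteq X$ is a *$k$-certificate* of $X$ if
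$$|\partial_HS|\ge\min\{k,|\partial_XS|\}\quad\text{for all }S.$$
A *$k$-multigraph* has edges named $(uv,c)$ with $c\in[k]$. We always assume $k\le s$. For a forest $F$, the multigraph $H/F$ is obtained by contracting the vertex set of each tree of $F$ and discarding loops.

Sorting and prefix sums on $N\le\mathrm{poly}(n)$ records of polylogarithmic size take $O(1)$ rounds and $\tilde O(N+s)$ memory [GSZ11]. So do their standard consequences: aggregation by key, batches of lookup or predecessor queries, and duplication of records, where $N$ counts the copies. In particular, $O(s)$ words can be sent to all machines in $O(1)$ rounds.

### 3.1 Preliminaries on sketching

We use the *samplers* of [JST11]. A sampler is a random linear sketch of a vector $x\in\{-1,0,1\}^{\mathrm{poly}(n)}$, whose seed and value occupy $\mathrm{polylog}\,n$ bits. If $x=0$, it returns $\bot$. Otherwise it returns a nonzero coordinate w.h.p., and it returns each such coordinate with probability at least $1/(2|\mathrm{supp}\,x|)$.

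The signed incidence vectors of the vertices in $S$ sum to a vector with support $\partial S$. Adding their sketches therefore lets us sample an edge leaving $S$ [AGM12]. The following use of sketches goes back to [HPPSS15].

**Lemma 5.** *Suppose we store a multigraph $H$ and a partition of $V$, and at most $q$ classes have an edge to another class. If $qk\,\mathrm{polylog}\,n\le s$, then w.h.p. one machine can obtain a $k$-certificate of the contracted multigraph with at most $kq$ edges. This takes $O(1)$ rounds and $\tilde O(k|H|+n)$ memory. For $k=1$ the certificate is a spanning forest.*

*Proof.* Append to the name of each edge the classes of its endpoints, and discard loops. Using $O(k\log n)$ fresh samplers, sketch the incidence vector of every non-isolated class by aggregation. Send these sketches to one machine.

That machine finds a spanning forest by Borůvka's algorithm, with a new sampler in each phase. It needs no lookups, since edge names contain the classes. It subtracts the forest from the unused sketches and repeats, $k$ times in all. Each forest takes a new edge from every cut that still has one, so their union is a $k$-certificate. ∎

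### 3.2 Euler tours

Replace each edge of a forest by two opposite *darts*. The successor of $(u,v)$ is $(v,w)$, where $w$ follows $u$ in the cyclically sorted list of neighbors of $v$. The darts of each tree form one cycle under this map.

The *tours* of the forest consist of a label for each tree and a consecutive numbering of each cycle. Pointer jumping computes them in $O(\log n)$ rounds. Batch updates of tours appear in [CMM24]; we include a short proof.

**Lemma 6.** *If forests $F,F'$ differ in $q\le s/\mathrm{polylog}\,n$ edges, the tours of $F'$ can be computed from those of $F$ in $O(1)$ rounds and $\tilde O(n)$ memory.*

*Proof.* Compute the successors in $F'$ by sorting. Only $O(q)$ old darts change their successor, and at most $2q$ old trees contain an endpoint of a changed edge.

Split the numberings of these trees around each deleted dart and after each dart whose successor changed. Treat each new dart as an interval of length one. This gives $O(q)$ intervals, and the last dart of each is succeeded by the first dart of an interval. One machine concatenates the intervals into cycles and broadcasts their new offsets and labels. Each vertex takes its label from an incident dart, or gets its own label if it is isolated. ∎

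## 4 Maintaining a tree packing under batch updates

### 4.1 Greedy packings

Put $P=\lceil Ck\log n\rceil$ for a sufficiently large constant $C$. A *greedy sequence of $d$-edge forests* in a multigraph $Y$ is a sequence $F_1,\dots,F_P$ defined as follows. The *load* of an edge is the number of earlier forests containing it. The forest $F_j$ consists of the first $d$ edges accepted by Kruskal's algorithm in order of increasing load.

The next lemma is the usual multiplicative-weights analysis of packing [PST95].

**Lemma 7.** *Let $1\le\lambda\le k$ and $|Y|\le\mathrm{poly}(n)$. Suppose that for every weighting $y\ge0$, some $d$-edge forest of $Y$ has weight at most $2y(Y)/\lambda$. Then each edge lies in at most $2.1P/\lambda$ forests of a greedy sequence.*

*If $Y$ is $\lambda$-edge-connected, the hypothesis holds with $d=|V(Y)|-1$.*

*Proof.* Let $\eta=1/50$ and give each edge weight $(1+\eta)^{\mathrm{load}}$. Kruskal's algorithm selects a $d$-edge forest of minimum weight. Each step therefore multiplies the total weight by at most $1+2\eta/\lambda$. A final load $\ell$ thus satisfies $(1+\eta)^\ell\le|Y|e^{2\eta P/\lambda}$. Since $\ln(1+\eta)\ge0.99\eta$,
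$$\ell\le 51\ln|Y|+2.03P/\lambda\le2.1P/\lambda.$$

For the last assertion, double every edge. The result is $2\lambda$-edge-connected, so by the theorem of Nash-Williams and Tutte [NW61, Tut61] it contains $\lambda$ edge-disjoint spanning trees. Their total weight is at most $2y(Y)$. ∎

### 4.2 The repair procedure

Let $X_0$ and $X$ be $k$-multigraphs that agree outside a set $U$ of at most $f$ vertex pairs. Let $H_0$ and $H$ be arbitrary $k$-certificates of $X_0$ and $X$. We assume $f\cdot\mathrm{poly}(k,\log n)\le s$ for a sufficiently large polynomial, and put $d=n-1-kf$.

**Algorithm Preprocess$(H_0)$.** If $H_0$ has no $d$-edge forest, store nothing. Otherwise compute a greedy sequence $F_1,\dots,F_P$ of $d$-edge forests in $H_0$, together with their tours.

**Algorithm Repair$(H,U)$.** If no forests are stored, output nothing. Otherwise set $A_0=\emptyset$, and do the following for $i=0,1,2$.

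1. For each $j\in[P]$, obtain $F_{i,j}$ from $F_j$ by removing $A_i$ and all edges on pairs in $U$.
2. For each $j\in[P]$, use Lemma 5 to compute a $k$-certificate $B_{i,j}$ of $H/F_{i,j}$.
3. Set $A_{i+1}=A_i\cup\bigcup_jB_{i,j}$.
4. For each $j$ such that $B_{i,j}$ connects all trees of $F_{i,j}$, compute a greedy sequence $J_{i,j,1},\dots,J_{i,j,P}$ of spanning trees of $B_{i,j}$. Output the trees $T_{i,j,\ell}=F_{i,j}\cup J_{i,j,\ell}$.

Both $F_{i,j}$ and $H$ are contained in $X$, so the output consists of at most $3P^2$ spanning trees of $X$.

**Lemma 8.** *If $1\le\lambda(X)\le k$, then w.h.p. every cut of $X$ with at most $1.05\lambda(X)$ edges 2-respects an output tree.*

*Proof.* Assume that all calls to Lemma 5 succeed. Write $\lambda=\lambda(X)$ and $\rho=2.1/\lambda$.

*The old forests have small load.* Let $I$ be the edges of $X$ on pairs in $U$. Then $|I|\le kf$ and $X\subseteq X_0\cup I$. For every $S$,
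$$|\partial_{H_0}S|+|\partial_IS|\ \ge\ \min\{k,\ |\partial_{X_0}S|+|\partial_IS|\}\ \ge\ \lambda.$$
So adding the edges of $I$ to $H_0$, as new parallel edges where necessary, gives a $\lambda$-edge-connected multigraph.

Extend any weighting $y$ of $H_0$ by zero on these new edges. By the last assertion of Lemma 7, the enlarged graph has a spanning tree of weight at most $2y(H_0)/\lambda$. At least $d$ of its edges belong to $H_0$. Hence Preprocess stores forests, and Lemma 7 shows that each edge lies in at most $\rho P$ of them.

*The connecting trees have small load.* Since $\lambda\le k$, the graphs $H$, $H/F_{i,j}$, and $B_{i,j}$ are $\lambda$-edge-connected. (If $H/F_{i,j}$ has one vertex, its spanning trees are empty.) For fixed $i$ and $j$, each edge therefore lies in at most $\rho P$ of the trees $J_{i,j,\ell}$.

*Few cut edges are charged twice.* Let $K$ be a cut with $|K|\le1.05\lambda$. The three sets $A_{i+1}\setminus A_i$ are disjoint, so some $i$ satisfies
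$$|K\cap(A_{i+1}\setminus A_i)|\le|K|/3.$$
For this $i$, every $F_{i,j}$ avoids $A_i$, and every $J_{i,j,\ell}$ is contained in $A_{i+1}$. Consequently,
$$
\begin{aligned}
\frac1{P^2}\sum_{j,\ell}|K\cap T_{i,j,\ell}|
&\le\rho\,|K\setminus A_i|+\rho\,|K\cap A_{i+1}|\\
&=\rho\bigl(|K|+|K\cap(A_{i+1}\setminus A_i)|\bigr)\\
&\le 2.1\cdot1.05\cdot\tfrac43=2.94.
\end{aligned}
$$
Some output tree thus has at most two edges in $K$. ∎

### 4.3 MPC implementation

**Lemma 9.** *Preprocess takes $R=O(P\log^2n)$ rounds. Repair takes $O(1)$ rounds and also produces the tours of its trees. Both use $(n+|H_0|+|H|)\,\mathrm{poly}(k,\log n)$ memory.*

*Proof.* To obtain $F_j$, compute a minimum spanning forest by Borůvka's algorithm with pointer jumping, and keep its $d$ lightest edges. This takes $O(\log^2n)$ rounds.

In Repair, the forest $F_{i,j}$ has at most $q_i=1+kf+f+|A_i|$ trees, and $|A_{i+1}|\le|A_i|+Pkq_i$. There are only three iterations, so all these quantities are $O((Pk)^3kf)$. By our assumption on $f$, Lemmas 5 and 6 apply.

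We treat the indices $j$ in parallel. Lemma 6 labels the trees of $F_{i,j}$, and Lemma 5 places $B_{i,j}$ on one machine, which computes its greedy sequence locally. A further application of Lemma 6 gives the tour of each output tree. ∎

**Theorem 10.** *Suppose that a $k$-multigraph $X$ starts empty and changes on at most $b=s/\mathrm{poly}(k,\log n)$ given pairs per batch. Suppose also that a $k$-certificate of $X$ with at most $h$ edges is available after every batch. Then, with $(n+h)\,\mathrm{poly}(k,\log n)$ memory and $O(1)$ rounds per batch, we can output at most $3P^2$ spanning trees, with tours, that satisfy Lemma 8.*

*Proof.* Put $f=2Rb$; note that $R$ does not depend on $f$. For each integer $a\ge0$, copy the certificate after batch $aR$. Run Preprocess on this copy during the next $R$ batches, one round per batch.

Use the result for Repair in batches $(a+1)R+1,\dots,(a+2)R$, taking $U$ to be the pairs updated since the copy was made. Then $|U|\le f$. In the first $R$ batches, use the initial empty graph, for which Preprocess stores nothing. ∎

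## 5 Finding a minimum 2-respecting cut

Our algorithm combines the heavy-path approach of [BLS20] with a high fan-out version of the batched prefix minima of [GG18].

**Lemma 11.** *Given $N\le\mathrm{poly}(n)$ rectangles in $[n]^2$ with polynomially bounded integer weights, we can find a point that minimizes the total weight of the rectangles containing it in $O(1)$ rounds and $\tilde O(N+n)$ memory.*

*Proof.* Replace a rectangle $[a,a']\times[c,c']$ of weight $w$ by four *events* of the form (time, position, increment):
$$(a,c,w),\quad(a,c'+1,-w),\quad(a'+1,c,-w),\quad(a'+1,c'+1,w).$$
Discard events with time or position $n+1$. The weight at $(i,j)$ is the sum of the increments with time at most $i$ and position at most $j$. Sort the events by time, and place a dummy event $(i,1,0)$ last among those of time $i$, for every $i$.

Consider the array obtained by applying the increments up to a given event. The *summary* of an interval of positions at that event consists of its sum, its smallest nonempty prefix sum, and the position where that prefix ends. The summaries of consecutive intervals determine the summary of their union.

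Build a tree of intervals over $[n]$ with fan-out $B=\lfloor s\rfloor$ and depth $O(1/\phi)$. Bottom-up, we compute the summary of each node at each event positioned in its interval. At the leaves this is a prefix sum.

At an internal node, split its events into blocks of $B$ consecutive events. Each event already carries the summary of the child containing it. For each block and each child, fetch the child's summary at its last event before the block, using the all-zero array if there is none. A block now has $O(B)$ words of data, and one machine can scan it to compute the required summaries.

On each level, the number of predecessor queries is at most the number of events plus $n$. Each level therefore takes $O(1)$ rounds within the memory bound. The answer is the best of the root's summaries at the dummy events. ∎

**Lemma 12.** *Given a weighted multigraph $Z$ and a spanning tree $T$ on $V$ with its tour, we can find the lightest cut of $Z$ that 2-respects $T$ in $O(1)$ rounds and $\tilde O(n+|Z|)$ memory.*

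*Proof.* Root $T$ at the start of its tour. The positions of the two darts of each edge determine parents and subtree sizes. Order siblings by decreasing subtree size.

We first compute the preorder numbering for this order. The number of a child exceeds that of its parent by one plus the sizes of its earlier siblings. Add this offset at the downward dart, subtract it at the upward dart, and take prefix sums along the given tour. From now on, identify vertices with their preorder numbers.

Call a vertex a *head* if it is the root or is not a first child. A non-root head has at most half as many descendants as its parent. Hence the set $\mathrm{Anc}(x)$ of ancestors of $x$, including $x$, contains $O(\log n)$ heads $v_0,\dots,v_t$, listed from the root downwards. Moreover,
$$\mathrm{Anc}(x)=[v_t,x]\ \cup\ \bigcup_{a<t}[v_a,\mathrm{parent}(v_{a+1})].$$
Every head sends its own number and its parent's number to its descendants, which form an interval. This creates $O(n\log n)$ records and gives each $x$ its list of intervals.

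Let $D_i$ be the set of descendants of $i$, including $i$. The cuts that 2-respect $T$ are exactly those defined by the sets $D_i\triangle D_j$ with $i\ne j$. Taking $i$ to be the root gives the cuts with one tree edge.

An edge $xy$ crosses this cut if and only if exactly one of $i,j$ lies in $Q=\mathrm{Anc}(x)\triangle\mathrm{Anc}(y)$. Thus $xy$ contributes its weight precisely on
$$\bigl(Q\times([n]\setminus Q)\bigr)\ \cup\ \bigl(([n]\setminus Q)\times Q\bigr),$$
which is a disjoint union of $O(\log^2n)$ rectangles.

Generate these rectangles for all edges. Exclude the diagonal by adding $n$ unit squares, each heavier than all of $Z$, and apply Lemma 11. Each vertex then finds its side from the two intervals $D_i$ and $D_j$. ∎

## 6 Spanning forests and certificates in streams

### 6.1 Forest algorithms

Parts (a) and (b) of the next lemma are known [NO21, CMM24]. Part (c) uses the fast-contraction idea of [DDKPSS20], with a short analysis that allows correlated samples.

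**Lemma 13.** *For batches of $s/\mathrm{polylog}\,n$ updates, there are forest algorithms with*

- *(a) $O(1)$ rounds and $\tilde O(n+m)$ memory;*
- *(b) $O(1)$ rounds and $\tilde O(n)$ memory, for insertion-only updates;*
- *(c) $O(\log n/\log t)$ rounds and $\tilde O(nt)$ memory, for any $2\le t\le n$.*

*Proof.* Let $F$ be a spanning forest of an earlier graph, with tours, and let $U$ be the pairs updated since. Use Lemma 6 to label the trees of $F\setminus U$. Call such a tree *active* if it contains an endpoint of a pair in $U$. There are at most $2|U|$ active trees.

Every current edge between two of these trees joins active trees. This is clear for an edge in $U$. For any other edge, consider the first and the last edge of $U$ on the path in $F$ between its endpoints. It therefore suffices to find a spanning forest on the active trees and apply Lemma 6 again.

For (a), take $F$ from the previous batch and apply Lemma 5 to the stored graph. For (b), apply it only to the inserted edges.

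For (c), keep two independent families of samplers for the incidence vectors of the vertices. The first has $O(\log n)$ samplers. From a frozen copy of it, Borůvka's algorithm computes a spanning forest with tours in $O(\log^2n)$ rounds. We schedule this in the background as in Theorem 10 and use the result as $F$. Thus $U$ comes from $O(\log^2 n)$ batches.

Starting with the active trees as classes, perform $\lceil2\log_tn\rceil$ phases. Each phase has its own $\Theta(z\log n)$ samplers from the second family, where $z=\lceil8t\log n\rceil$. In a phase, every class draws one outgoing edge from each sampler. We look up the classes of the endpoints, and merge classes along the drawn edges using Lemma 5. This takes $O(1)$ rounds.

The resulting forest is used only as the answer to the current batch. In particular, the classes at the start of a phase are independent of that phase's samplers.

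We claim that w.h.p. a phase reduces the number $L$ of edges between classes to at most $L/t$. Expose its samplers one at a time, and consider the components that the drawn edges form on the classes. Measure a component by its number of classes.

Fix a block of $z$ samplers and condition on all earlier ones. Just before the $j$-th sampler of the block, let $L_j$ be the number of edges between different components. Let $a_{x,j}$ be the number of edges from class $x$ to another component at least as large as its own. Then $L_j\le\sum_xa_{x,j}$.

With probability at least $a_{x,j}/(2\deg x)$, the sampler draws such an edge for $x$, and the component of $x$ at least doubles. This can happen at most $\log n$ times. Hence
$$\sum_{j=1}^z\mathbb E[a_{x,j}]\le2\deg(x)\log n,\qquad\text{and so}\qquad\sum_{j=1}^z\mathbb E[L_j]\le4L\log n.$$
Since $L_j$ is nonincreasing, the expected number of edges between components after the block is at most $4L\log n/z\le L/(2t)$. By Markov's inequality, the block reaches $L/t$ with probability at least $1/2$. There are $\Theta(\log n)$ blocks, which proves the claim.

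Initially $L<n^2$, so no edge between classes survives all phases. ∎

### 6.2 Certificates from independent forests

For an integer-weighted graph $G$, let $G^{[k]}$ have the edges $(e,c)$ with $1\le c\le\min\{w(e),k\}$. A cut has weight less than $k$ in $G$ if and only if it has fewer than $k$ edges in $G^{[k]}$, and in that case the two values agree. The same is true for any $k$-certificate of $G^{[k]}$.

The next construction is an edge version of the sampling used in [GMT15].

**Lemma 14.** *A $k$-certificate of $G^{[k]}$ with $O(k^2n\log n)$ edges can be maintained w.h.p. using $O(k^2\log n)$ parallel copies of a forest algorithm and $O(1)$ additional rounds.*

*Proof.* Choose $p\in(\frac1{4k},\frac1{2k}]$ with $1/p$ a power of two. Take $\Theta(k^2\log n)$ independent samples of the possible edges $(e,c)$. Each sample has rate $p$ and is specified by a pairwise independent hash function.

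For each sample, run the forest algorithm on the pairs that have a sampled copy in $G^{[k]}$. An update of $G$ causes at most one update in each instance. For each forest edge, put its sampled copy of least index into $H$.

Let $Z$ be a set of fewer than $k$ possible edges, and let $g\notin Z$ be another one. A sample contains $g$ and avoids $Z$ with probability at least $p-(k-1)p^2\ge1/(8k)$. There are $n^{O(k)}$ choices of $(Z,g)$, so w.h.p. each has such a sample.

Now suppose that $Z=\partial_HS$ has fewer than $k$ edges, while $G^{[k]}$ has a further edge $g$ leaving $S$. Take a sample that contains $g$ and avoids $Z$. Its spanning forest puts into $H$ an edge that leaves $S$ and is not in $Z$, a contradiction. ∎

## 7 Maintaining a minimum cut

### 7.1 Sampling with little randomness

We use Karger's sampling [Kar99], with randomness that fits in the total memory. Let $g$ be a random polynomial of degree less than $2n$ over a binary field of sufficiently large polynomial size. Encode vertex pairs as distinct field elements, and let $g_i(e)$ be the integer formed by the last $i$ bits of $g(e)$.

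For $i=0,\dots,O(\log n)$, define $G_i$ by the weights
$$w_i(e)=\left\lfloor\frac{w(e)+g_i(e)}{2^i}\right\rfloor,$$
omitting edges of weight zero. Then $G_0=G$ and $\mathbb E[w_i(e)]=w(e)/2^i$.

The coefficients of $g$ occupy $O(n/s)$ machines. To evaluate $g$ on a batch, send the batch to each of them, evaluate their parts of $g$ locally, and add the $O(n)$ partial results by key. A batch for $G$ is thus converted into batches for all $G_i$ in $O(1)$ rounds.

**Lemma 15.** *Let $0<\delta\le1/3$ and $\tau=\lceil C\delta^{-2}\log n\rceil$, for a sufficiently large constant $C$. If $\lambda(G)\ge2^i\tau$, then w.h.p. every cut has weight in $G_i$ within a factor $1\pm\delta$ of its expectation.*

*Proof.* The weight of a cut with expectation $\mu$ is a nonnegative constant plus a sum of $2n$-wise independent indicator variables, whose mean is at most $\mu$. For even $t$ with $4\le t\le2n$, the inequality of Bellare and Rompel [BR94] bounds the probability of a deviation of $\delta\mu$ by
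$$8\left(\frac{t\mu+t^2}{\delta^2\mu^2}\right)^{t/2}.$$
Take the largest even $t\le\min\{2n,\delta^2\mu/8\}$. The bound is then at most $8\cdot2^{-t}\le8\cdot2^{-2n}+32\cdot2^{-\delta^2\mu/8}$.

Sum the first term over all cuts, of which there are fewer than $2^n$. For the second term, fix an integer $\alpha\ge1$. At most $n^{2(\alpha+1)}$ cuts have weight in $[\alpha\lambda(G),(\alpha+1)\lambda(G))$ [KS96], and each has $\mu\ge\alpha\tau$. Summing over $\alpha$ proves the lemma. ∎

Let $i^*$ be the largest $i$ with $\lambda(G)\ge2^i\tau$, or zero if there is none. Since $G_0=G$, the following holds w.h.p.:

$(*)$ For all $i\le i^*$, every cut has weight in $G_i$ within a factor $1\pm\delta$ of $2^{-i}$ times its weight in $G$. Moreover, $\lambda(G_{i^*})<3\tau$.

### 7.2 Streaming algorithms

*Proof of Theorem 2.* For part 1, first run the forest algorithm on $G$. If $G$ is disconnected, output a component and the value zero.

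In parallel, maintain the certificate $H$ of $X=G^{[k]}$ from Lemma 14 and the trees of Theorem 10. Apply Lemma 12 to $H$ and all these trees at once. If some cut found has fewer than $k$ edges, output the smallest one and its value. Otherwise output $k$.

Every cut of $H$ has at least $\min\{k,\lambda(G)\}$ edges, and a cut with fewer than $k$ edges in $H$ has the same value in $G$. If $1\le\lambda(G)<k$, then a minimum cut of $G$ is a minimum cut of $X$, so it 2-respects one of the trees. The output is therefore correct.

For part 2, put $\delta=\varepsilon/3$ and $k=3\tau$, and run part 1 on every $G_i$. Let $i$ be the least index with $\lambda(G_i)<k$. Output the minimum cut found in $G_i$ and the estimate $2^i\lambda(G_i)$.

By $(*)$, we have $i\le i^*$. The estimate is therefore within a factor $1\pm\delta$ of $\lambda(G)$, and the cut has weight in $G$ at most
$$\frac{1+\delta}{1-\delta}\,\lambda(G)\le(1+\varepsilon)\lambda(G).$$

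All forest instances, certificates, and trees contribute a factor $\mathrm{poly}(k,\log n)$ to the memory. They are processed in parallel, so a batch takes $O(r)$ rounds. ∎

Corollary 3 follows from Lemma 13(b), and from Lemma 13(c) with $t=n^{\min\{\gamma,1\}}$ and with $t=\log n$.

### 7.2 Exact minimum cut

*Proof of Theorem 1.* Store $G$, and handle the disconnected case by Lemma 13(a). Put $\delta=1/41$ and $k=3\tau=O(\log n)$.

Store each $X_i=G_i^{[k]}$ explicitly, and apply Theorem 10 with $X_i$ as its own certificate. This yields polylogarithmically many trees after each batch. Apply Lemma 12 to each tree and the *original weighted graph* $G$, and output the lightest cut found. The total cost is $O(1)$ rounds and $\tilde O(n+m)$ memory.

Suppose that $G$ is connected, and let $S$ define a minimum cut. Write $X=X_{i^*}$. By $(*)$, we have $1\le\lambda(X)=\lambda(G_{i^*})<k$ and
$$|\partial_XS|\le(1+\delta)2^{-i^*}\lambda(G)\le\frac{1+\delta}{1-\delta}\,\lambda(X)=1.05\,\lambda(X).$$
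By Lemma 8, the cut defined by $S$ 2-respects one of the trees. The output is therefore a minimum cut of $G$. ∎

## 8 A semi-streaming problem that needs many rounds

The streaming algorithm below is that of [BMN+11]. The lower bound adapts the P-completeness of finding subgraphs of high minimum degree [AM84]. P-completeness was previously used in batch-dynamic MPC, for a different problem, in [DDKPSS20].

*Proof of Theorem 4.* For each vertex, store its degree, the sum of its neighbors' names, and the sum of their squares. These counters determine any neighborhood of size at most two. At the end of the stream, repeatedly remove a vertex of degree at most two and update its neighbors' counters. The remaining vertices form the 3-core.

For the lower bound, take $L\in\mathrm P\setminus\mathrm{DSPACE}(N^2)/\mathrm{poly}$. For some constant $a\ge1$, its inputs of length $N$ are decided by a circuit with $O(N^a)$ binary AND and OR gates over the $2N$ input literals.

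*The graph.* Start with a copy of $K_4$, and call one of its vertices the *anchor*. For every literal or gate $z$, create a cycle $C_z$. Add *connectors* of degree four as follows, using a different cycle vertex for each connection.

- For $z=x\wedge y$, add a connector adjacent to the anchor and to one vertex on each of $C_x,C_y,C_z$.
- For $z=x\vee y$, add a connector adjacent to the anchor, two vertices of $C_x$, and one vertex of $C_z$. Add a second one with $y$ in place of $x$.

Reserve one further vertex on each literal's cycle as its *switch*. Pad the cycles to length at least three with vertices adjacent to the anchor. After adding isolated vertices if necessary, the graph has $n=\Theta(N^a)$ vertices, and it does not depend on the input. An input is entered by $N$ insertions, which join the switches of the false literals to the anchor.

We claim that $C_z$ lies in the 3-core if $z$ is false, and is disjoint from it if $z$ is true. Cycle vertices have degree at most three, so removing one of them removes the whole cycle. The switch of a true literal has degree two. A connector is removed once it loses two neighbors, and then its remaining cycle neighbor is removed as well. By induction, all true cycles are removed.

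Conversely, a connector with two neighbors on true cycles has all three cycle neighbors on true cycles. Hence the $K_4$, the false cycles, and the connectors with at most one neighbor on a true cycle form a subgraph of minimum degree three. This proves the claim.

*The simulation.* Put $c=1/(3a)$, and suppose that an algorithm as in the theorem exists. Consider $\Theta(N)$ independent runs that first insert the fixed graph and then enter the input. For each input, their majority errs with probability less than $2^{-N}$. Some choice of random bits is therefore correct for all inputs.

As advice, record for each run the memory of all machines after the fixed graph has been inserted, and the random bits of the following $O(Nn^c)$ rounds. The advice has polynomial length.

We compute the memory of a given machine after a given round recursively. Go through all machines in turn. For each, compute its memory after the preceding round, simulate its local step, and retain only what it passes to the given machine. Each level of the recursion stores $O(n^c\log n)$ bits, and the depth is $O(Nn^c)$.

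We can thus read the answer for the output gate of each run in space $O(Nn^{2c}\log n)=O(N^{5/3}\log N)$. This places $L$ in $\mathrm{DSPACE}(N^2)/\mathrm{poly}$, a contradiction. ∎

## 9 Conclusion

An outdated tree packing can be repaired in three parallel iterations, well enough for Karger's approach to apply. This gives exact weighted minimum cut in constant rounds per batch, and it reduces the streaming versions of the problem to spanning forest. The 3-core shows that, conditionally, no such result holds for all semi-streaming problems.

Our methods leave $k$-vertex connectivity open. It would also be valuable to remove the lookup obstacle discussed in Section 1.1. By Theorem 2, any improvement of Lemma 13(c) carries over immediately to $k$-edge connectivity and approximate minimum cut.

## References

- **[AB21]** D. Anderson, G. Blelloch. Parallel minimum cuts in $O(m\log^2n)$ work and low depth. SPAA 2021.
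- **[AGM12]** K. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
- **[AM84]** R. Anderson, E. Mayr. A P-complete problem and approximations to it. Technical report, Stanford, 1984.
- **[BLS20]** N. Bhardwaj, A. Molina Lovett, B. Sandlund. A simple algorithm for minimum cuts in near-linear time. SWAT 2020.
- **[BMN+11]** F. Becker, M. Matamala, N. Nisse, I. Rapaport, K. Suchan, I. Todinca. Adding a referee to an interconnection network: What can(not) be computed in one round. IPDPS 2011.
- **[BR94]** M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
- **[CMM24]** A. Czumaj, G. Mishra, A. Mukherjee. Streaming graph algorithms in the massively parallel computation model. PODC 2024; arXiv:2501.10230.
- **[DDKPSS20]** L. Dhulipala, D. Durfee, J. Kulkarni, R. Peng, S. Sawlani, X. Sun. Parallel batch-dynamic graphs: Algorithms and lower bounds. SODA 2020; arXiv:1908.01956.
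- **[dVC24]** T. de Vos, A. Christiansen. Tree-packing revisited: Faster fully dynamic min-cut and arboricity. arXiv:2405.09141.
- **[EHL25]** A. El-Hayek, M. Henzinger, J. Li. Deterministic and exact fully-dynamic minimum cut of superpolylogarithmic size in subpolynomial time. arXiv:2512.13105.
- **[GG18]** B. Geissmann, L. Gianinazzi. Parallel minimum cuts in near-linear work and low depth. SPAA 2018.
- **[GMT15]** S. Guha, A. McGregor, D. Tench. Vertex and hyperedge connectivity in dynamic graph streams. PODS 2015.
- **[GN20]** M. Ghaffari, K. Nowicki. Massively parallel algorithms for minimum cut. PODC 2020.
- **[GNT20]** M. Ghaffari, K. Nowicki, M. Thorup. Faster algorithms for edge connectivity via random 2-out contractions. SODA 2020.
- **[GSZ11]** M. Goodrich, N. Sitchinava, Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. ISAAC 2011.
- **[HPPSS15]** J. Hegeman, G. Pandurangan, S. Pemmaraju, V. Sardeshmukh, M. Scquizzato. Toward optimal bounds in the congested clique: Graph connectivity and MST. PODC 2015.
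- **[ILMP19]** G. Italiano, S. Lattanzi, V. Mirrokni, N. Parotsidis. Dynamic algorithms for the massively parallel computation model. SPAA 2019.
- **[JST11]** H. Jowhari, M. Sağlam, G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS 2011.
- **[Kar99]** D. Karger. Random sampling in cut, flow, and network design problems. Math. Oper. Res., 1999.
- **[Kar00]** D. Karger. Minimum cuts in near-linear time. J. ACM, 2000.
- **[KK26]** Y. Kenneth-Mordoch, R. Krauthgamer. Fully dynamic edge connectivity in $\tilde O(n^{12/13})$ time. arXiv:2607.10689.
- **[KS96]** D. Karger, C. Stein. A new approach to the minimum cut problem. J. ACM, 1996.
- **[KSV10]** H. Karloff, S. Suri, S. Vassilvitskii. A model of computation for MapReduce. SODA 2010.
- **[NO21]** K. Nowicki, K. Onak. Dynamic graph algorithms with batch updates in the massively parallel computation model. SODA 2021.
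- **[NW61]** C. Nash-Williams. Edge-disjoint spanning trees of finite graphs. J. London Math. Soc., 1961.
- **[Ove83]** M. Overmars. *The Design of Dynamic Data Structures.* Springer, 1983.
- **[PST95]** S. Plotkin, D. Shmoys, É. Tardos. Fast approximation algorithms for fractional packing and covering problems. Math. Oper. Res., 1995.
- **[Tho07]** M. Thorup. Fully-dynamic min-cut. Combinatorica, 2007.
- **[Tut61]** W. Tutte. On the problem of decomposing a graph into $n$ connected factors. J. London Math. Soc., 1961.
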